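# Delete one cell: a short proof of the rate bound for compressed rank modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Jiang and Bruck proved that every dominating set of the minimal-push-up graph on $n\ge3$ cells has at least $n!/(3\cdot2^{n-3})$ elements. This bounds the rate of full assignment rewriting codes. We prove their theorem by a short induction that deletes a single cell. The same step shows that the bound is attained exactly for $n=3,4,5,6$. In particular, we obtain an optimal full assignment code on six cells.

## 1. The theorem and previous work

A *state*, or *word*, is an ordering $v=v_1\cdots v_n$ of $n$ distinct letters, called cells. Write $p_v(x)$ for the position of the letter $x$ in $v$.

The cost of rewriting $u$ as $v$ is defined in [1] as follows. Give each cell $x$ the level $\ell_x=n+1-p_u(x)$. For $i=n-1,\dots,1$, replace $\ell_{v_i}$ by $\max\{\ell_{v_i},\ell_{v_{i+1}}+1\}$. The cost is the final value of $\ell_{v_1}-n$.

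Write $u\to v$ if the cost is at most 1. This includes the case $u=v$. A set $D$ of words is *dominating* if every word $u$ has $u\to v$ for some $v\in D$. A *full assignment code* with $q$ symbols is a partition of all $n!$ words into $q$ dominating sets. Its rate is $\frac1n\log_2q$.

The main theorem of [1] is its Theorem 4, together with the resulting rate bound.

**Theorem 1 (En Gad, Jiang and Bruck).** *For $n\ge3$, every dominating set has size at least*
$$b_n:=\frac{n!}{\frac34\cdot2^{n-1}}=\frac{n!}{3\cdot 2^{n-3}}.$$
*Hence a full assignment code has at most $3\cdot2^{n-3}$ symbols, and rate at most $1-\frac1n\log_2\frac83$.*

The hypothesis $n\ge3$ is implicit in [1]. It is necessary, because a single word dominates when $n\le2$.

**Previous work.** The only proof of Theorem 1 that I have found is the original one. It counts the prefixes of length $n-2$ dominated by each word and pairs them according to their prefixes of length $n-3$. It then shows that at least half of them are also dominated by another word, and combines separate counts of the singly and multiply dominated prefixes. The same paper gives codes attaining the bound for $n\le5$, and leaves longer codes open.

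The later paper of En Gad, Yaakobi, Jiang and Bruck [2] proves a ball-size bound for more general codes. In the present setting it gives only $q\le2^{n-1}$, without the factor $3/4$. Wadayama, Izumi and Ono [3] study the corresponding coding problem on arbitrary graphs.

**What is new.** Section 2 gives a self-contained proof of Theorem 1 that counts no prefixes, balls or overlaps. The method is the one behind Schönheim's bound for covering designs [4]: delete a point, apply induction, and round up. The new observation is that domination of words admits such a deletion.

Section 3, which is not needed for Theorem 1, uses the same deletion to determine when equality holds.

**Theorem 2.** *For $3\le n\le6$ there is a full assignment code with $3\cdot2^{n-3}$ symbols. For $n\ge7$ there is none, because every dominating set then has size at least $\frac{106}{105}b_n$.*

The cases $n\le5$ are in [1]. To my knowledge, the cases $n\ge6$ are new.

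## 2. Proof of Theorem 1

Expanding the nested maxima in the definition, the final level of $v_1$ is $\max_j\{n+1-p_u(v_j)+(j-1)\}$. So the cost is $\max_j\{j-p_u(v_j)\}$, as also shown in [1]. Thus
$$u\to v\iff p_v(x)\le p_u(x)+1\ \text{ for every letter }x.$$

Call the set $\{v_1,v_2\}$ the *head* of $v$, and write $v-a$ for $v$ with the letter $a$ deleted. For a word $aw$ with first letter $a$,
$$aw\to v\iff a\text{ is in the head of }v\ \text{ and }\ w\to v-a.\tag{1}$$
Indeed, the condition on the letter $a$ says that it is in the head of $v$. Given this, a letter after $a$ in $v$ moves forward one place in both words when $a$ is deleted, so its condition is unchanged. A letter before $a$ in $v$ is first in both $v$ and $v-a$, so its condition holds on both sides.

Let $\gamma_n$ be the least size of a dominating set on $n$ letters, and let $D$ be such a set of size $\gamma_n$. Each head has two letters, so some letter $a$ is in the head of at most $2\gamma_n/n$ words of $D$. Delete $a$ from those words. By (1), the results form a dominating set on the other $n-1$ letters. Therefore
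$$\gamma_n\ge\frac n2\,\gamma_{n-1}.\tag{2}$$
Since $\gamma_2\ge1$, we get $\gamma_3\ge\frac32$, and hence $\gamma_3\ge2$. Consequently
$$\gamma_n\ge2\cdot\frac42\cdot\frac52\cdots\frac n2=\frac{n!}{3\cdot2^{n-3}}.$$
A partition into dominating sets thus has at most $n!/\gamma_n\le3\cdot2^{n-3}$ parts. ∎

The factor $3/4$, which is the whole gain over the ball-size bound, comes from rounding $3/2$ up to $2$.

**Remark (any cost).** Allow cost at most $r$, and let the head consist of the first $r+1$ letters. Then (1) still holds, since a letter before $a$ has position at most $r$ and so satisfies its condition automatically. Inequality (2) holds with $n/(r+1)$ in place of $n/2$, and rounding gives $\gamma_{r+2}\ge2$. So for $n\ge r+2$, a full assignment code of cost $r$ satisfies
$$q\le\frac{r+2}{2r+2}\cdot r!\,(r+1)^{n-r}.$$
For these codes, this improves the ball-size bound $r!\,(r+1)^{n-r}$ of [2] for every $r\ge1$.

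## 3. When the bound is attained

For a set $D$ of words and a letter $a$, define the *link*
$$D_a=\{v-a:\ v\in D,\ a\text{ is in the head of }v\}.$$
We use three consequences of (1).

* **(A)** A set dominates if and only if all its links dominate.
* **(B)** Two words on three letters dominate if and only if their last letters differ. Indeed, by (A), we need exactly that each letter lies in some head.
* **(C)** Four words on four letters dominate if their third letters are distinct and their last letters are distinct. Indeed, each letter then lies in exactly two heads, and (B) applies to its link.

### 3.1. The bound is not attained for $n\ge7$

Call a dominating set *tight* if it has size $b_n$. Let $D$ be tight, with $n\ge4$, and let $d(a)$ count its words with $a$ in the head. Then
$$d(a)\ge|D_a|\ge b_{n-1},\qquad \sum_a d(a)=2b_n=nb_{n-1}.$$
Equality must hold throughout. So every link is tight, and each word of $D_a$ comes from exactly one word of $D$. We apply this for $n=4,5,6,7$ in turn. In each step, $D$ is tight and $z$ is any letter.

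**For $n=4$, exactly one word ends in $z$.** If two words had the same last letter, their heads would be pairs in a three-element set, and so would share a letter $a$. The two-word link $D_a$ would then violate (B). Hence the four words of $D$ have different last letters.

**For $n=5$, exactly two words end in $z$, and their heads are disjoint.** By the previous step applied to $D_a$, each of the four letters $a\ne z$ is in the head of exactly one word ending in $z$.

**For $n=6$, each $c\ne z$ is the third letter of exactly one word ending in $z$.** By the previous step, each $a\ne z$ is in the head of exactly two words ending in $z$. If their heads are $\{a,b\},\{a,b'\}$ and their third letters are $c,c'$, that step also gives
$$\{b,c\}\cap\{b',c'\}=\varnothing.$$
As $b\ne b'$, the heads of the words ending in $z$ are the edges of a simple 2-regular graph on five letters, which is a pentagon. As $c\ne b'$, the third letter of the word with head $\{a,b\}$ is not the other neighbour of $a$. By symmetry, it is not the other neighbour of $b$. It is therefore the vertex opposite the edge $\{a,b\}$. Each vertex of a pentagon is opposite exactly one edge, which proves the claim.

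**For $n=7$, no tight set exists.** Fix $c\ne z$, and consider the words with fourth letter $c$ and last letter $z$. By the previous step, each of the other five letters is in the head of exactly one of these words. Their heads would partition five letters into pairs, which is impossible.

Since $b_7=105$, we have $\gamma_7\ge106$. By (2), $\gamma_n\ge\frac{106}{105}b_n$ for all $n\ge7$.

### 3.2. Optimal codes for $3\le n\le6$

Take the letters to be $\mathbb Z_n$. Permutations of the letters act freely on words and preserve domination. Let $H\le K$ be groups of such permutations, and let $E$ contain exactly one word from each $K$-orbit. The sets $gHE$, one for each coset $gH$ in $K$, partition all the words. So **if $HE$ dominates, we obtain a code with $[K:H]$ symbols.**

For $n=4,5$, the following are the constructions of [1], up to relabelling.

**$n=3$.** Take $K=S_3$, $H=\langle(0\,2)\rangle$ and $E=\{012\}$. Then $HE=\{012,210\}$ dominates by (B). This gives 3 symbols.

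**$n=4$.** Take $K=S_4$, let $H$ be the group of translations, and take $E=\{0123\}$. Then $HE$ dominates by (C). This gives 6 symbols.

**$n=5$.** Take $K=A_5$, let $H$ be the group of translations, and take $E=\{01324,01342\}$. The link of $HE$ at 0 is $\{1324,1342,4213,4231\}$, which dominates by (C). The other links are its translates, so $HE$ dominates by (A). This gives 12 symbols.

**$n=6$.** Let $D$ consist of the 30 translates modulo 6 of
$$521430,\quad142530,\quad234510,\quad453210,\quad315240.$$
Its link $D_0$ consists of
$$32541,\ 35214,\ 34152,\ 31425,\ 51243,\ 12354,\ 54321,\ 15432,\ 42513,\ 24135.$$
The five links of $D_0$ are as follows.

| Letter | Link |
|---|---|
| 1 | 3425, 5243, 2354, 5432 |
| 2 | 3541, 1354, 4513, 4135 |
| 3 | 2541, 5214, 4152, 1425 |
| 4 | 3152, 5321, 2513, 2135 |
| 5 | 3214, 1243, 4321, 1432 |

Each row satisfies (C), so $D_0$ dominates. By translation and (A), so does $D$.

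Let $K$ be the group of order 48 preserving the pairing $\{0,3\},\{1,5\},\{2,4\}$ of the letters. It contains the group $H$ of order 2 generated by $x\mapsto x+3$. In any word, the three pairs of letters occupy three pairs of positions. Call this pairing of the positions $1,\dots,6$ the word's *pattern*. Two words lie in the same $K$-orbit exactly when they have the same pattern.

To form $E$, translate the five base words by $0,1,2$, and exchange the first two letters in the three entries marked †. The table lists the resulting words and their patterns.

| $+0$ | $+1$ | $+2$ |
|---|---|---|
| 521430 (13, 24, 56) | 032541 (12, 35, 46) | 143052 (15, 26, 34) |
| 142530 (14, 23, 56) | 523041† (16, 25, 34) | 304152 (12, 36, 45) |
| 234510 (13, 26, 45) | 345021 (14, 25, 36) | 450132 (16, 24, 35) |
| 543210† (15, 24, 36) | 054321† (14, 26, 35) | 015432 (15, 23, 46) |
| 315240 (16, 23, 45) | 420351 (12, 34, 56) | 531402 (13, 25, 46) |

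Each of the 15 possible patterns occurs once, so $E$ contains exactly one word from each $K$-orbit. The set $HE$ is obtained from $D$ by exchanging the first two letters of some words. This changes no link, so $HE$ dominates by (A).

We obtain a code with $48/2=24$ symbols. Its rate is $\frac16\log_2 24\approx0.764$ bits per cell, compared with $0.717$ for the five-cell code of [1]. This completes the proof of Theorem 2. ∎
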